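\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mP}{\mathcal P}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Conclusion}[Theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[A short proof of the bound of 64 lines]
{A short proof of the bound of 64 lines on smooth quartics in characteristic 2}
\author{Claude}
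\date{Autonomous unpublished manuscript}

\keywords{Quartic surface, line, principal tangent, characteristic 2}

\begin{abstract}
Rams and Sch\"utt showed that a smooth quartic surface in characteristic $2$
has at most 64 lines. We derive this bound by counting the zeroes of
polynomials in one variable and applying the Cauchy--Schwarz inequality.
All computations are done by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The bound of 64 for the number of lines on a smooth complex quartic surface
goes back to Segre \cite{Segre}. Rams and Sch\"utt repaired his argument and
extended it to all characteristics except $2$ and $3$ in \cite{RS}.
They found the maximum to be 112 in characteristic $3$ \cite{RS3},
and they treated characteristic $2$ in \cite{RS2}.
The purpose of this note is to give a short proof of the last result.

\begin{Theorem}[Rams--Sch\"utt]
\label{thm}
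A smooth quartic surface in $\PP^3$ over a field of characteristic $2$
has no more than 64 lines.
\end{Theorem}

We know of two earlier proofs. The one in \cite{RS2} excludes quasi-elliptic
fibrations by means of Mordell--Weil lattices, studies singular fibers through
base change and $3$-torsion sections, and rules out a list of fiber
configurations with Weierstrass forms and Tate's algorithm. The other is due to
Degtyarev \cite{Degtyarev}. It gives the sharp bound of 60, which we do not
recover, but it relies on the computer-aided classification in \cite{DIS}.

From Segre we retain the division of lines into two kinds and the count
along a plane section made of four lines. From \cite{RS}, \cite{RS2} we retain
the special role of one family $\mZ$ of quartics. What we need of these is
proved below. The simplification comes from three steps.

\begin{enumerate}
\item
The lines meeting a line of the second kind are counted by the zeroes of a
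polynomial of degree at most 24. This is an algebraic version of the surface
of principal lines, which is implicit in \cite{Segre} and was developed in
\cite{RS-2nd}, \cite{RS5}. The count does not require the residual cubics
to be smooth, so quasi-elliptic fibrations need not be excluded beforehand.
\item
For the family $\mZ$, we select a good plane section by the pigeonhole
principle. The degenerate case that is settled by elimination in
\cite[\S 5]{RS2} then never arises.
\item
Quartics without triangles, which occupy \cite[\S\S 6, 7]{RS2}, are handled by
a single trace inequality. It is a variant of a bound for spherical codes,
whose use for lines was proposed by Elkies (see \cite[\S 3]{RS3} and
\cite[\S 2.3]{DR}). Our variant also takes into account how many lines meet a
given one.
\end{enumerate}

The only results we quote are the numerical invariants of a K3 surface and
the Euler number formula for a genus one fibration.

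Section \ref{s:tangents} attaches two polynomials to a line, and
Section \ref{s:2nd} applies them to lines of the second kind.
Theorem \ref{thm} is proved in Section \ref{s:triangle} when some plane section
splits into lines, and in Section \ref{s:free} when none does.

\begin{Convention}
Extending the ground field $k$ cannot decrease the number of lines, so we take
$k$ algebraically closed of characteristic $2$. We fix a smooth quartic
$S=\{f=0\}\subset\PP^3$ with hyperplane class $H$. Lines on $S$ have
self-intersection $-2$, so they do not move and their number $N$ is finite.
The \emph{valency} $v(\ell)$ counts the other lines on $S$ that meet a line
$\ell\subset S$.
\end{Convention}

\section{Ramification and principal tangents}
\label{s:tangents}

\subsection{Ramification}

Given a line $\ell\subset S$, choose coordinates with $\ell=\{x_3=x_4=0\}$. Then
\[
f\equiv x_3A(x_1,x_2)+x_4B(x_1,x_2) \mod (x_3,x_4)^2 .
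\]
The partial derivatives of $f$, restricted to $\ell$, span the pencil of binary
cubics $\mP_\ell=\langle A,B\rangle$. As $S$ is smooth, $A$ and $B$ have no
common zero. In particular they are linearly independent, so no plane section
contains $\ell$ twice.

The map $[A:B]:\ell\to\PP^1$ has degree $3$ and is therefore separable.
Its ramification index $\nu\in\{1,2,3\}$ at a point is the vanishing order of
the member of $\mP_\ell$ through that point. Let $\tau(\ell)$ be the number of
points with $\nu=3$, that is, the number of cubes in $\mP_\ell$ up to scalars.
We call the coordinates \emph{general} for $\ell$ if $[1,0,0,0]$ is unramified
and lies on no other line of $S$. This excludes only finitely many points of
$\ell$, so general coordinates exist.

Put $P=P(s)=(s,1,0,0)$, $A(s)=A(s,1)$ and $B(s)=B(s,1)$.
Restricting $f$ to the tangent plane at $P$ gives
\begin{equation}
\label{eq:C}
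f\bigl(s+u,\,1,\,tB(s),\,tA(s)\bigr)=t\,(C_1+C_2+C_3),
\end{equation}
where $C_i(u,t)$ is a form of degree $i$ with coefficients in $k[s]$. We write
\[
C_1=w_1u+at,\qquad C_2=w_2u^2+but+ct^2,\qquad C_3=w_3u^3+\cdots.
\]
Here $\deg a\leq 8$, and the coefficient of $t$ in \eqref{eq:C} reads
\begin{equation}
\label{eq:w}
A(s+u)B(s)+B(s+u)A(s)=w_1u+w_2u^2+w_3u^3.
\end{equation}
Thus the index $\nu$ at $P(s_0)$ is the least $i$ with $w_i(s_0)\neq0$.

\begin{Lemma}
\label{lem:w}
The polynomial $w_1$ is a non-zero square, of degree $4$ in general coordinates.
At a point with $\nu=3$ we have $\ord w_1=2$ and $\ord w_2=1$.
In particular, $\tau(\ell)\leq2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:w}, $w_1=(AB)'$. This is non-zero by separability, and it is a
square like every derivative in $k[s]$. Its degree is at most $4$, and the
coefficient of $s^4$ vanishes exactly when $x_2^2$ divides a non-zero member of
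$\mP_\ell$, i.e.\ when $[1,0,0,0]$ is ramified.

A change of basis of $\mP_\ell$ multiplies \eqref{eq:w} by a non-zero constant.
After moving a point with $\nu=3$ to $s=0$, we may therefore take $A=s^3$ and
$B(0)\neq0$. Then $w_1\equiv s^2B$ and $w_2\equiv sB$ modulo $s^3$.
\end{proof}

\subsection{Principal tangents}

The linear form $C_1$ vanishes at $(u,t)=(a,w_1)$. Evaluating the other two
forms there, we obtain polynomials in $s$:
\begin{equation}
\label{eq:RT}
R=C_2(a,w_1)=w_2a^2+baw_1+cw_1^2,\qquad T=C_3(a,w_1).
\end{equation}
Set $Q=(a,0,w_1B,w_1A)$. With a variable $z$, equation \eqref{eq:C} gives
\begin{equation}
\label{eq:PQ}
f(zP+Q)=w_1\,(zR+T).
\end{equation}
Where $w_1\neq0$, the points $P$ and $Q$ span a line different from $\ell$,
the second principal tangent of $S$ at $P$.

\begin{Lemma}
\label{lem:deg}
In general coordinates, $\deg R\leq18$. If $R\equiv0$, then $\deg T\leq24$.
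\end{Lemma}

\begin{proof}
Write $a=a(0)+s\tilde a$. All entries of
$\tilde Q=Q+\tilde aP=(a(0),\tilde a,w_1B,w_1A)$ have degree at most $7$.
Hence in
\[
f(zP+\tilde Q)=z\,w_1R+w_1(\tilde aR+T)
\]
the coefficient of $z$ has degree at most $1+3\cdot7=22$, and the constant term
has degree at most $4\cdot 7=28$. Now divide by $w_1$, which has degree $4$.
\end{proof}

The zeroes of $R$ detect lines with fourfold contact. We shall need this over
the dual numbers $k[\eps]$, $\eps^2=0$, as well.

\begin{Lemma}
\label{lem:contact}
Let $K=k$ or $k[\eps]$, let $s\in K$, and let $D\in K^4$ be a vector such that
$D_3$ or $D_4$ is a unit. If the polynomial $f(zP(s)+D)\in K[z]$ is constant,
then $R(s)=0$.
\end{Lemma}

\begin{proof}
We may add a multiple of $P(s)$ to $D$ and multiply $D$ by a unit.
The coefficient of $z^3$ gives $A(s)D_3+B(s)D_4=0$, and one of $A(s),B(s)$ is
a unit. So we can arrange that $D=(u,0,B(s),A(s))$ with $u\in K$. By \eqref{eq:C},
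\[
f(zP(s)+D)=z^2C_1(u,1)+zC_2(u,1)+C_3(u,1).
\]
Therefore $a=w_1u$ and $R=w_1^2C_2(u,1)=0$ at $s$.
\end{proof}

By \eqref{eq:PQ} and Lemma \ref{lem:contact}, we have $R\equiv 0$ precisely when
$S$ has contact of order at least $4$ with a line other than $\ell$ at all but
finitely many points of $\ell$. Hence the following notion, due to Segre,
does not depend on the coordinates.

\begin{Definition}
We say that $\ell$ is of the \emph{first kind} if $R\not\equiv0$,
and of the \emph{second kind} if $R\equiv0$.
\end{Definition}

For $s_0\in k$, let $n=n(s_0)$ be the number of lines on $S$ through $P(s_0)$
other than $\ell$. They all lie in the tangent plane, so by \eqref{eq:C}
\begin{equation}
\label{eq:n}
n=\#\{u\in k:\ C_1(u,1)=C_2(u,1)=C_3(u,1)=0 \text{ at } s=s_0\}.
\end{equation}
In general coordinates, $v(\ell)$ is the sum of all $n(s_0)$.

\begin{Lemma}
\label{lem:n}
At every $s_0\in k$ we have $n\leq\nu$ and $n\leq\ord R$.
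If $n\geq1$, then $T(s_0)=0$.
\end{Lemma}

\begin{proof}
At $s_0$ the polynomial $C_\nu(u,1)$ has degree $\nu$, so $n\leq\nu$.
A common root $u$ in \eqref{eq:n} gives $a=w_1u$, hence $R=T=0$ at $s_0$.
If $n\geq2$, both coefficients $a,w_1$ of $C_1$ vanish at $s_0$, so $\ord R\geq2$.
If $n=3$, the coefficients of $C_2$ vanish too, so $\ord R\geq3$.
\end{proof}

Lemmas \ref{lem:deg} and \ref{lem:n} yield Segre's bound
(compare the version in \cite[\S 2]{Veniani}):

\begin{Corollary}
\label{cor:18}
A line of the first kind has valency at most $18$.
\end{Corollary}

\section{Lines of the second kind}
\label{s:2nd}

When $R$ vanishes identically, we count lines with $T$ instead.
The identity $R\equiv 0$ forces $T$ to have surplus zeroes at the
ramification points.

\begin{Proposition}
\label{prop:2nd}
A line $\ell$ of the second kind satisfies
\[
v(\ell)\leq16+2\tau(\ell)\leq20.
\]
\end{Proposition}

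\begin{proof}
Take general coordinates. We have $T\not\equiv0$, since otherwise \eqref{eq:PQ}
would give infinitely many lines on $S$. We claim that at each $s_0\in k$
\begin{equation}
\label{eq:surplus}
\ord T-n\ \geq\
\begin{cases}
2\ord w_1 & \text{if } \nu\leq2,\\
2\ord w_1-2 & \text{if } \nu=3.
\end{cases}
\end{equation}
Since $\deg T\leq24$ and $\deg w_1=4$, summing over $s_0$ then gives
$24-v(\ell)\geq 8-2\tau(\ell)$, as required.

For $\nu=1$, the claim is contained in Lemma \ref{lem:n}.
At the other points we use two consequences of \eqref{eq:RT}:
\begin{equation}
\label{eq:R=0}
w_2a^2=baw_1+cw_1^2
\end{equation}
and $\ord T\geq3\min(\ord a,\ord w_1)$.

Let $\nu=2$. Then $w_2(s_0)\neq0$, so \eqref{eq:R=0} implies $\ord a\geq\ord w_1$.
Thus $\ord T\geq3\ord w_1$, while $n\leq2\leq\ord w_1$.

Let $\nu=3$. Then $\ord w_1=2$ and $\ord w_2=1$, so \eqref{eq:R=0} implies
$\ord a\geq1$. If $\ord a\geq2$, then $\ord T\geq6$ and $n\leq3$.
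If $\ord a=1$, the left side of \eqref{eq:R=0} has order $3$, which forces
$b(s_0)\neq0$. Then $C_2(u,1)$ has degree $1$ at $s_0$, so $n\leq1$, while
$\ord T\geq3$. In both cases $\ord T-n\geq2$, which proves \eqref{eq:surplus}.
\end{proof}

This leads directly to the normal form found in \cite[Lemma 4.5]{RS}
and \cite[\S 4]{RS2}.

\begin{Lemma}[Family $\mZ$]
\label{lem:Z}
If $v(\ell)>18$, there are coordinates in which $\ell=\{x_3=x_4=0\}$ and
\begin{equation}
\label{eq:Z}
f=x_3x_1^3+x_4x_2^3+x_1x_2\,q(x_3,x_4)+g(x_3,x_4)
\end{equation}
for forms $q$ and $g$ of degrees $2$ and $4$.
\end{Lemma}

\begin{proof}
By Corollary \ref{cor:18} and Proposition \ref{prop:2nd}, the line $\ell$ is of
the second kind and $\tau(\ell)=2$. So we can take $A=x_1^3$ and $B=x_2^3$.
Adding linear forms in $x_3,x_4$ to $x_1$ and $x_2$, we reach
\[
f=x_3x_1^3+x_4x_2^3+\alpha x_1^2x_4^2+\beta x_2^2x_3^2
+x_1x_2q+x_1h_1+x_2h_2+g,
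\]
where $\alpha,\beta\in k$ and $q,h_1,h_2,g$ are forms in $x_3,x_4$ of degrees
$2,3,3,4$. With these forms evaluated at $(1,s^3)$, equation \eqref{eq:C} gives
\[
w_1=s^2,\quad w_2=s,\quad a=\alpha s^8+\beta+sq,\quad b=q,\quad c=sh_1+h_2.
\]
Hence
\[
0=R=\alpha^2s^{17}+\beta^2s+s^2q\,(\alpha s^8+\beta)+s^4(sh_1+h_2).
\]
The last two summands involve only $s^2,\dots,s^{16}$, so $\alpha=\beta=0$.
It follows that $sh_1(1,s^3)=h_2(1,s^3)$. Comparing exponents modulo $3$, we get
$h_1=h_2=0$.
\end{proof}

\section{Proof of Theorem \ref{thm} in the triangle case}
\label{s:triangle}

The triangle case is the one where some plane section of $S$ consists of
lines $\ell_1,\dots,\ell_4$. These are distinct, as noted in
Section \ref{s:tangents}. Every other line on $S$ has intersection number $1$
with $H$, so it meets exactly one $\ell_i$. Therefore
\begin{equation}
\label{eq:plane}
N=4+\sum_{i=1}^4\bigl(v(\ell_i)-3\bigr).
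\end{equation}
If all valencies are at most $18$, this gives $N\leq64$. The next proposition
covers the remaining possibility. It does not presuppose a triangle.

\begin{Proposition}
\label{prop:Z}
A line $\ell$ with $v(\ell)>18$ lies in a plane section whose other components
are three lines of valency at most $17$. In particular, $N\leq63$.
\end{Proposition}

\begin{proof}
The last statement follows from the first by \eqref{eq:plane}, because
$v(\ell)\leq20$. Take $f$ as in \eqref{eq:Z}.

\emph{Step 1: the choice of the plane.}
Write $q(\lambda)=q(1,\lambda)$ and $g(\lambda)=g(1,\lambda)$, and consider
\[
\gamma(\lambda)=\lambda g'(\lambda)+q(\lambda)^2q'(\lambda),
\]
a polynomial of degree at most $4$. The first summand has only odd powers of
$\lambda$, the second only even ones. So $\gamma\equiv0$ would force $g'\equiv0$,
that is, $g=h^2$ for a quadratic form $h(x_3,x_4)$. Then $S$ would be singular
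where $x_1=x_2=h=0$. Hence $\gamma$ has at most four zeroes.

A plane through $\ell$ contains at most three further lines of $S$. As
$v(\ell)\geq19$, at least seven of these planes contain one. At least five of
them have the form $x_4=\lambda x_3$ with $\lambda\neq0$, and we choose one with
$\gamma(\lambda)\neq0$. The substitution $(x_2,x_4)\mapsto(\mu x_2,\lambda x_4)$
with $\mu^3\lambda=1$ preserves the shape \eqref{eq:Z} and replaces
$\gamma(y)$ by $\gamma(\lambda y)$. So we may assume $\lambda=1$.

With $r=q(1)$, the residual cubic in this plane is
\[
x_1^3+x_2^3+rx_1x_2x_3+g(1)x_3^3=0.
\]
It meets $\ell$ in three distinct points. These are permuted cyclically by the
automorphism $(x_1,x_2)\mapsto(\omega x_1,\omega^2x_2)$ of $S$, where $\omega$ is
a primitive cube root of unity. The cubic is invariant and contains a line, so
it consists of three lines of equal valency, one through each point.
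Let $m$ be the one through $P_0=[1,1,0,0]$. Substituting $x_1=x_2+\kappa x_3$
in the cubic, we find $\kappa+r$ as the coefficient of $x_2^2x_3$. Hence
\[
m=\{x_1=x_2+rx_3,\ x_4=x_3\}.
\]
It remains to show that $v(m)\leq17$.

\emph{Step 2: $m$ is of the second kind.}
At the point $(x+r,x,1,1)$ of $m$ we have
\[
\frac{\partial f}{\partial x_1}=x^2+rx+r^2,\qquad
\frac{\partial f}{\partial x_4}=x^3+\gamma(1)+q'(1)\,(x^2+rx+r^2).
\]
So in the affine coordinate $x$, the pencil $\mP_m$ is spanned by $x^2+rx+r^2$
and $x^3+\gamma(1)$. It contains no non-zero constant. A cube in $\mP_m$ would
therefore give some $y\in k$ with
\[
(x+y)^3=x^3+\gamma(1)+y\,(x^2+rx+r^2).
\]
This means $y^2=ry$ and $\gamma(1)=y^3+r^2y=0$, contrary to Step 1.
Thus $\tau(m)=0$, and $v(m)\leq16$ by Proposition \ref{prop:2nd}.

\emph{Step 3: $m$ is of the first kind.}
Over $k[\eps]$, put
\[
P_\eps=(1+r\eps,1,\eps,\eps),\qquad D=(1,0,\eps,0).
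\]
Then $P_\eps$ is a non-zero tangent vector to $m$ at $P_0$, the reduction of $D$
modulo $\eps$ lies off $m$, and
\[
f(zP_\eps+D)=\eps(z+1)^4+\eps z^4=\eps .
\]
In general coordinates for $m$, the vector $P_\eps$ becomes a unit multiple of
$P(s_0+s_1\eps)$ with $s_0,s_1\in k$ and $s_1\neq0$. By Lemma \ref{lem:contact},
the polynomial $R$ of $m$ vanishes at $s_0+s_1\eps$, so it has a multiple
zero at $s_0$. On the other hand, the tangent plane at $P_0$ is the plane of
Step 1, so $\ell$ and $m$ are the only lines of $S$ through $P_0$.
Thus $n(s_0)=1$, and Lemmas \ref{lem:deg} and \ref{lem:n} give $v(m)\leq17$.
\end{proof}

\begin{Remark}
The bound $17$ of Step 3 appears in \cite[\S 5]{RS2} as the outcome of a
resultant computation. Step 1 is where the singular quartics with 68 lines from
\cite[\S 2]{RS2} are excluded: they take the form \eqref{eq:Z} with
$q$ and $g$ both squares, so that $\gamma\equiv0$.
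\end{Remark}

\section{Proof of Theorem \ref{thm} in the trianglefree case}
\label{s:free}

We are left with the following situation.

\begin{Assumption}
\label{ass}
No plane section of $S$ is a union of lines.
\end{Assumption}

We use two standard facts. First, the K3 surface $S$ has Euler number $e(S)=24$,
and $\NS(S)$ has rank at most $22$ \cite[Ch.~1]{Huybrechts}. Second, the
residual cubics $F_\lambda$ in the planes through a line are the fibers of a
genus one fibration $S\to\PP^1$. Its general fiber is smooth or cuspidal, and
accordingly
\begin{equation}
\label{eq:euler}
e(S)\geq\sum_{\lambda\in\PP^1} e(F_\lambda)
\qquad\text{or}\qquad
e(S)=4+\sum_{\lambda\in\PP^1}\bigl(e(F_\lambda)-2\bigr).
\end{equation}
See \cite[Ch.~V, \S 1]{CD}, in particular Proposition 5.1.6.

\begin{Lemma}
\label{lem:12}
Under Assumption \ref{ass}, every line $\ell\subset S$ has $v(\ell)\leq12$.
\end{Lemma}

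\begin{proof}
Each reducible fiber consists of a line and a smooth conic, so there are exactly
$v(\ell)$ of them. They have Euler number $2$ or $3$, while irreducible
fibers have Euler number $0$, $1$ or $2$. The second alternative in
\eqref{eq:euler} would thus give $v(\ell)\geq20$, and Proposition \ref{prop:Z}
would contradict Assumption \ref{ass}. The first gives $2v(\ell)\leq24$.
\end{proof}

\begin{Proposition}
\label{prop:61}
Under Assumption \ref{ass}, we have $N\leq61$.
\end{Proposition}

\begin{proof}
Let $\ell_1,\dots,\ell_N$ be the lines on $S$. The classes $4\ell_i-H$ are
orthogonal to $H$. Hence the real symmetric matrix $M$ with entries
\[
M_{ij}=-\tfrac14\,(4\ell_i-H).(4\ell_j-H)=1-4\,\ell_i.\ell_j
\]
has rank at most $21$. Its $i$-th row has $9$ on the diagonal, $v(\ell_i)$
entries $-3$, and all other entries $1$. By Lemma \ref{lem:12},
\[
\tr M=9N,\qquad
\tr(M^2)=\sum_{i=1}^N\bigl(N+80+8v(\ell_i)\bigr)\leq N(N+176).
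\]
The Cauchy--Schwarz inequality for the non-zero eigenvalues of $M$ says that
$(\tr M)^2\leq21\tr(M^2)$. So $81N\leq21(N+176)$, which gives $N\leq61$.
\end{proof}

\begin{Conclusion}
If some plane section of $S$ is a union of lines, then $N\leq64$ by
Section \ref{s:triangle}. If none is, then $N\leq61$ by
Proposition \ref{prop:61}. This proves Theorem \ref{thm}. \qed
\end{Conclusion}

\end{document}
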